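\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tcolorbox}
\usepackage[authoryear]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\numberwithin{equation}{section}

\begin{document}

\title{On Multitask Learning from Sources of Unknown Relevance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider learning a classifier from $N$ source tasks that share an optimal classifier with a target task, when it is not known which sources are informative. Hanneke and Kpotufe showed that the rate available to a learner who can rank the sources is in general out of reach without the ranking. We determine the best rate that can be attained, up to logarithmic factors, for every class of {\sc vc} dimension $d$, noise exponent $\beta$, number of sources $N$, sample size $n$ per source, and list of transfer exponents. One learner, which knows none of the exponents, attains it in all cases. For example, if $t$ unknown sources are fully relevant, the others are irrelevant, and $N\le dn^{2(1-\beta)/\beta}$, the optimal excess risk from the source data is, up to logarithmic factors and truncation at one,
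\[
\left(\frac{d}{nt}\max\left\{1,\min\left\{\frac td,\frac Nt\right\}\right\}^{1-\beta}\right)^{1/(2-\beta)}.
\]
For larger $N$ the rate has further phase transitions, which we locate.
\end{abstract}

\section{Introduction}

This paper concerns the multitask model of \citet{HK22}. A learner receives $n$ labeled examples from each of $N$ source distributions and $n_0\ge0$ examples from a target distribution. One classifier $h^*$, in a class of {\sc vc} dimension $d$, is optimal for all of them. The noise is described by a Bernstein exponent $\beta\in[0,1]$. The relevance of a source is described by a transfer exponent $\rho\ge1$: an excess risk of $\eps$ on the source guarantees an excess risk of order $\eps^{1/\rho}$ on the target. Let $\rho_1\le\cdots\le\rho_N$ be these exponents, set $\kappa=1/(2-\beta)$, and suppose for now that $n_0=0$.

A learner who is told which source has which exponent can minimize the empirical risk over the $t$ best sources. Up to logarithmic factors, this gives the \emph{oracle rate}
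\begin{equation}\label{eq:oracle}
\min_{t\le N}\left(\frac{d}{nt}\right)^{\kappa/\rho_t}.
\end{equation}
We are interested in \emph{adaptive} learners, which see only the samples. The simplest one pools all the data. Pooling attains \eqref{eq:oracle} when $\beta=1$, but for $\beta<1$ many noisy sources can drown a few good ones. Indeed, \citet{HK22} proved that if $n<2/\beta-1$ and $N$ is large, then no adaptive learner attains \eqref{eq:oracle}. This leaves a basic question open: what is the optimal adaptive rate, and which learner attains it?

We answer it up to logarithmic factors. The optimal adaptive rate is
\[
\min_{t\le N}\psi(t)^{1/\rho_t},
\]
where $\psi$ is the explicit function in Definition \ref{def:psi}. For $N\le dn^{2(1-\beta)/\beta}$ it is the expression in the abstract. The upper bound is attained by a learner that knows neither $\beta$ nor the $\rho_t$. The lower bound holds even for learners that know all these numbers and lack only their assignment to the sources.

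Our starting point is the method of \citet*{DLLZ} for estimating the common mean of observations with unknown and unequal variances. They compare the numbers of observations in competing windows, and they rely on two facts. First, every observation favors the correct window on average, whatever its variance. Second, by a ratio-type {\sc vc} inequality for non-identically distributed data, a count fluctuates by only about the square root of its own size. Thus every window size yields a valid acceptance criterion, and all sizes can be used at once.

We apply this method with \emph{an entire task in the role of one observation}. Given two classifiers, a window consists of the sources on whose samples they disagree at least $j$ times. Each source in the window votes for the classifier that fits its sample better. Raising $j$ removes sources with little disagreement, while the noise condition forces sources with much disagreement to be informative. No source is ever identified as relevant.

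Sections \ref{sec:pool} and \ref{sec:vote} analyze two ways of comparing classifiers, by pooling and by voting. Section \ref{sec:adaptive} combines them and proves the upper bound, Theorem \ref{thm:upper}. Section \ref{sec:lower} proves the matching lower bound, Theorem \ref{thm:lower}. Section \ref{sec:examples} contains examples.

\subsubsection*{Related work}

Learning from several sources of known quality was studied by \citet{CKW}. Transfer exponents were introduced by \citet{HK19}. In addition to their impossibility theorem, \citet{HK22} established the oracle rate (written there with averaged exponents), a bound for pooling, and a procedure that intersects confidence sets along a known ranking. \citet{HX26} showed that adaptation can fail for arbitrarily large $n$, using a number of sources that is at least exponential in $n$, and they raised the question of optimal adaptivity. To our knowledge, the optimal adaptive rate has not been determined for $\beta<1$.

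Comparing a count with its mirror image is also the principle of the balance-finding mean estimator of \citet{CV24}. A transition at $\sqrt N$ informative coordinates is familiar from sparse signal detection \citep{Ingster,DJ}. Our lower bound draws the types of the tasks at random, as do \citet{HK22} and, for the mean, \citet{LY20}. Its new ingredient is a family of noisy types that conceal one another as well as the relevant sources.

\subsubsection*{Notation}

Let $[N]=\{1,\dots,N\}$, and let $\wedge$ and $\vee$ denote minimum and maximum. The total sample size is $\bar n=nN+n_0$, and $n_s=n$ for $s\in[N]$. We fix $\delta\in(0,1/2]$ and put
\[
\ell=\log\frac{2\bar n}{\delta},\qquad \kappa=\frac1{2-\beta},\qquad \eta(M)=\left(\frac d{nM}\right)^{\kappa}.
\]
Constants $c,C>0$ depend only on $\beta$ and on the constant $C_0$ below. We write $x\lesssim y$ for $x\le Cy$, and $x\lessapprox y$ for $x\le C\ell^Cy$. We use the conventions $0^0=1$ and $d/0=\infty$, and we assume the usual measurability of suprema.

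\section{Analysis of pooled comparisons}
\label{sec:pool}

Let $\cH$ be a class of $\{-1,1\}$-valued functions with {\sc vc} dimension $d\ge1$. For $s=0,\dots,N$ we observe $n_s$ examples $(X,Y)$ from $P_s$, all independently. The target is $P_0$. We work under the following conditions, with $C_0\ge2$.

\begin{assumption}\label{ass:A}
There is $h^*\in\cH$ such that, for all $h\in\cH$ and $0\le s\le N$, the excess risk $\cE_s(h)=P_s\{h(X)\ne Y\}-P_s\{h^*(X)\ne Y\}$ is nonnegative and
\[
P_s\{h(X)\ne h^*(X)\}\le C_0\,\cE_s(h)^\beta .
\]
\end{assumption}

\begin{assumption}\label{ass:B}
For given $1\le\rho_1\le\cdots\le\rho_N\le\infty$, there is a permutation $\pi$ of $[N]$ such that $\cE_0(h)\le C_0\,\cE_{\pi(t)}(h)^{1/\rho_t}$ for all $h\in\cH$ and $t\in[N]$.
\end{assumption}

In this section and the next we fix $g\in\cH$ and write
\[
\eps_s=\cE_s(g),\qquad p_s=P_s\{g(X)\ne h^*(X)\}.
\]
Then $\eps_s\le p_s\le C_0\eps_s^\beta$. Let $\eps_{(t)}$ be the $t$-th largest of $\eps_1,\dots,\eps_N$.

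Let $A_s(h,g)$ be the number of examples of task $s$ on which $h$ is right and $g$ is wrong. For a nonempty $S\subseteq\{0,\dots,N\}$, put $A_S=\sum_{s\in S}A_s$. The expectations of $A_S(h^*,g)$ and $A_S(g,h^*)$ have difference $\sum_Sn_s\eps_s$ and sum $\sum_Sn_sp_s$. Define
\[
\Delta=d\log(2\bar n+1)+\log\frac{8(n+N+1)}\delta,\qquad \Delta_S=\Delta+\log\binom{N+1}{|S|}.
\]
Note that $\Delta\lesssim d\ell$ and $\Delta_S\lesssim(d+|S|)\ell$. The following condition says that no set of tasks reveals that $g$ is worse than $h^*$:
\begin{equation}\label{eq:I}
\Big(\sum_{s\in S}n_s\eps_s\Big)^2\le288\,\Delta_S\sum_{s\in S}n_sp_s\qquad\text{for all }S.
\end{equation}

\begin{proposition}\label{prop:pool}
Under Assumption \ref{ass:A}, condition \eqref{eq:I} implies $\eps_0\lessapprox(d/n_0)^\kappa$ and, for all $t\in[N]$,
\[
\eps_{(t)}\lessapprox\left(\frac{d+t}{nt}\right)^\kappa\wedge\frac Nt\,\eta(N).
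\]
\end{proposition}

\begin{proof}
The first claim follows from $S=\{0\}$. For $S\subseteq[N]$, let $\bar\eps_S$ be the average of $\eps_s$ over $S$. By Jensen's inequality, the average of $p_s$ is at most $C_0\bar\eps_S^{\,\beta}$. Hence \eqref{eq:I} gives $\bar\eps_S\lesssim(\Delta_S/(n|S|))^\kappa$. Apply this first to the $t$ sources with the largest $\eps_s$. Then apply it to $S=[N]$, for which $\Delta_S\lesssim d\ell$ and $t\eps_{(t)}\le N\bar\eps_S$.
\end{proof}

\section{Voting within a window}
\label{sec:vote}

Proposition \ref{prop:pool} turns out to be sharp for $t\le d$ and for $t\ge\sqrt{dN}$. In between we need a second comparison. For $j\in[n]$, let
\[
D_j(h,g)=\#\big\{s\in[N]:\ A_s(h,g)+A_s(g,h)\ge j,\ \ A_s(h,g)>A_s(g,h)\big\}
\]
be the number of votes for $h$ in the $j$-th window. The variable $V_s=A_s(h^*,g)+A_s(g,h^*)$ is binomial with parameters $n$ and $p_s$. Put
\[
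G_j=\E D_j(h^*,g)-\E D_j(g,h^*),\qquad Q_j=\sum_{s=1}^N\PROB\{V_s\ge j\}.
\]
The counterpart of \eqref{eq:I} is
\begin{equation}\label{eq:II}
G_j^2\le288\,\Delta\,Q_j\qquad\text{for all }j\in[n].
\end{equation}
We first show that every source favors $h^*$ in every window. Let $b_s=\eps_s/p_s$, with $b_s=0$ if $p_s=0$.

\begin{lemma}\label{lem:vote}
For all $j\in[n]$, $\ G_j\gtrsim\sum_{s=1}^N\PROB\{V_s\ge j\}\,(1\wedge b_s\sqrt j)\ge0$.
\end{lemma}

\begin{proof}
Given $V_s=v$, the difference $A_s(h^*,g)-A_s(g,h^*)$ is a sum of $v$ independent signs with mean $b_s$. Let $\omega(v,b)$ be the expected sign of such a sum when the mean is $b$. It suffices to show that $\omega(v,b)\gtrsim1\wedge b\sqrt v$ for $v\ge1$. For even $v$, deleting a random term shows that $\omega(v,b)=\omega(v-1,b)$. For $v=2r+1$, we have $\omega(v,0)=0$ and
\[
\partial_b\,\omega(v,b)=v\binom{2r}r4^{-r}(1-b^2)^r.
\]
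This derivative is nonnegative, and it is at least $c\sqrt v$ for $b\le1/\sqrt v$.
\end{proof}

The rate involves an auxiliary function, which controls how crowded the $j$-th window can be. For $0<\beta<1$, put
\[
a=\frac{1-\beta}\beta,\qquad T=dn^a,\qquad R=\frac{dN}{T^2}.
\]
Let $f$ be the continuous function on $[0,\infty)$ that is affine between consecutive points of $0,\,1+a,\,2+a,\dots$ and satisfies
\begin{equation}\label{eq:f}
f(0)=1,\qquad f(j+a)=\tfrac12f(j)\quad(j=1,2,\dots).
\end{equation}
The next lemma is proved in Appendix \ref{app:f}.

\begin{lemma}\label{lem:f}
The function $f$ is well defined, positive, decreasing and convex. Its initial slope is $-1/(1+2a)$, and $f(j+\lceil a\rceil)\le f(j)/2$ for integers $j\ge1$. If $\beta\ge1/2$, then $f(j)=2\kappa(1-\beta)^j$ for these $j$.

Moreover, if $F$ is convex on $[0,\infty)$, $F(0)\le L$, and $F(j+a)\le F(j)/2$ for all $j\in[J]$, then $F\le Lf$ on $[0,J+a]$.
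\end{lemma}

\begin{definition}\label{def:psi}
Call $t\in[N]$ \emph{exceptional} if $0<\beta<1$ and $T<t<\sqrt{dN}$. If $t$ is not exceptional, set
\[
\psi(t)=\frac{M_t}t\,\eta(M_t),\qquad\text{where }M_t=t\vee\Big(\frac{t^2}d\wedge N\Big).
\]
If $t$ is exceptional, set
\[
\psi(t)=\frac1n\left(1\wedge\min_{j\in[n]}\Big(\frac Tt\,R^{f(j)/2}\Big)^{1/j}\right).
\]
\end{definition}

There are no exceptional values when $N\le dn^{2a}$. For exceptional $t$ we have $R>1$, the term $j=1$ equals $n(N/t)\eta(N)$, and
\begin{equation}\label{eq:exc}
n\psi(t)\ge T/t\ge R^{-1/2}\ge n^{-a}R^{-\kappa}=n\eta(N).
\end{equation}
Since $\eta(M)$ is decreasing and $M\eta(M)$ is nondecreasing, it follows that in all cases
\begin{equation}\label{eq:sandwich}
\eta(N)\le\psi(t)\le\frac Nt\,\eta(N).
\end{equation}

\begin{proposition}\label{prop:vote}
Under Assumption \ref{ass:A}, conditions \eqref{eq:I} and \eqref{eq:II} imply $\eps_{(t)}\lessapprox\psi(t)$ for all $t\in[N]$.
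\end{proposition}

\begin{proof}
Proposition \ref{prop:pool} gives the claim if $t\le d$, if $t\ge\sqrt{dN}$, or if $\beta\in\{0,1\}$. So let $0<\beta<1$ and $d<t<\sqrt{dN}$, and suppose that $\eps=\eps_{(t)}>0$. If $t$ is not exceptional, then
\begin{equation}\label{eq:middle}
n\psi(t)=(T/t)^{1/(1+2a)}\ge1.
\end{equation}
Since $1/\beta=1+a$, Assumption \ref{ass:A} gives $b_s\gtrsim p_s^a$. Put $j_0=\lceil\log_2(2N)\rceil$, and consider the $t$ sources with the largest $\eps_s$.

\medskip\noindent
\emph{Case 1: at least half of them have $np_s>2j_0$.}
By dyadic pigeonholing, there are an integer $j\in[j_0,n]$ and a set $S$ with $|S|\gtrsim t/\ell$ such that $2j<np_s\le4j$ and $\eps_s\ge\eps$ for all $s\in S$. As $t>d$, we have $\Delta_S\lessapprox|S|$, so \eqref{eq:I} gives $n\bar\eps_S\lessapprox\sqrt j$. Every $s\in S$ also has $\eps_s\gtrsim(j/n)^{1+a}$. Therefore
\begin{equation}\label{eq:weak}
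n\eps\lessapprox\sqrt j\qquad\text{and}\qquad\alpha:=(j/n)^a\sqrt j\lessapprox1.
\end{equation}

We next bound the expected size of the $j$-th window. A source with $np_s\le j/(2e)$ has $\PROB\{V_s\ge j\}\le(enp_s/j)^j\le1/N$, so these sources contribute at most one to $Q_j$ in total. Every other source has $1\wedge b_s\sqrt j\gtrapprox\alpha$, by \eqref{eq:weak}. Lemma \ref{lem:vote} gives $G_j\gtrapprox\alpha(Q_j-1)$. By \eqref{eq:II}, either $Q_j\le2$ or $\alpha^2Q_j\lessapprox d$. In both cases $Q_j\lessapprox d/\alpha^2$, and a second use of \eqref{eq:II} gives $G_j\lessapprox d/\alpha$.

On the other hand, each $s\in S$ has $\PROB\{V_s\ge j\}\ge1/2$ and $b_s\sqrt j\ge n\eps/(4\sqrt j)$. Lemma \ref{lem:vote} and \eqref{eq:weak} give $G_j\gtrapprox tn\eps/\sqrt j$. Comparing the two bounds on $G_j$, we obtain
\[
n\eps\lessapprox\frac{d\sqrt j}{t\alpha}=\frac Tt\,j^{-a}.
\]
If $t$ is exceptional, the claim follows from \eqref{eq:exc}. Otherwise, multiply by $(n\eps)^{2a}\lessapprox j^a$ and use \eqref{eq:middle}.

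\medskip\noindent
\emph{Case 2: a set $S$ of at least half of them has $np_s\le2j_0$.}
Now \eqref{eq:I} gives $n\eps\lesssim\ell$. By \eqref{eq:middle}, we may assume that $t$ is exceptional. Put $y=1\wedge n\eps$, so that $n\eps\lesssim\ell y$. It suffices to prove that, uniformly in $J\in[n]$,
\begin{equation}\label{eq:goal}
y\lesssim\ell^4\Big(\frac Tt\,R^{f(J)/2}\Big)^{1/J}.
\end{equation}
For $J>\ell$ this is immediate, because $(T/t)^{1/J}\ge N^{-1/\ell}\ge1/e$. So let $J\le\ell$.

Put $x_s=1\wedge np_s$ and $m(z)=\sum_{s\in[N]:\,x_s>0}x_s^z$. The function $m$ is log-convex. A union bound, and comparison with a binomial variable with parameters $n$ and $x_s/(2n)$, give
\[
\tfrac12\big(x_s/(2j)\big)^j\le\PROB\{V_s\ge j\}\le x_s^j\qquad(j\in[n]).
\]
Hence $Q_j\le m(j)$ and, by Lemma \ref{lem:vote},
\begin{equation}\label{eq:Gsmall}
G_j\gtrsim(2j)^{-j}\sum_{s=1}^Nx_s^jb_s\gtrsim(2j)^{-j}n^{-a}m(j+a).
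\end{equation}
Thus \eqref{eq:II} yields the moment inequalities
\[
m(j+a)^2\le\Lambda\,\frac{T^2}d\,m(j)\quad(j\in[J]),\qquad\text{where }\Lambda=C\ell(2J)^{2J}\ge1.
\]
Since $m(0)\le N$, Lemma \ref{lem:f} applies to $F(z)=\log\big(d\,m(z)/(\Lambda T^2)\big)$ with $L=\log R$. It gives $Q_J\le\Lambda(T^2/d)R^{f(J)}$. By \eqref{eq:II},
\[
G_J\lesssim\ell\,(2J)^J\,T\,R^{f(J)/2}.
\]

Now let $s\in S$. If $np_s\le1$, then $x_s^Jb_s=x_s^{J-1}n\eps_s\ge y^J$. Otherwise $x_s^Jb_s=b_s\ge y/(2j_0)$. So the first inequality in \eqref{eq:Gsmall} gives $G_J\gtrsim(2J)^{-J}ty^J/\ell$. Comparing the two bounds on $G_J$ and taking $J$-th roots proves \eqref{eq:goal}.
\end{proof}

\section{An adaptive learner: combining pooling and voting}
\label{sec:adaptive}

Conditions \eqref{eq:I} and \eqref{eq:II} involve unknown quantities. The following empirical criterion enforces both of them. It uses only the data, $\cH$ and $\delta$.

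\begin{tcolorbox}
\begin{itemize}
\item ACCEPT $g\in\cH$ if, for every $h\in\cH$, every nonempty $S\subseteq\{0,\dots,N\}$ and every $j\in[n]$,
\begin{align*}
\sqrt{A_S(h,g)}&\le\sqrt{A_S(g,h)}+6\sqrt{\Delta_S},\\
\sqrt{D_j(h,g)}&\le\sqrt{D_j(g,h)}+6\sqrt\Delta.
\end{align*}
\item Return any accepted classifier $\wh h$. If there is none, return an arbitrary element of $\cH$.
\end{itemize}
\end{tcolorbox}

\begin{proposition}\label{prop:accept}
Under Assumption \ref{ass:A}, with probability at least $1-\delta$, $h^*$ is accepted and every accepted $g$ satisfies \eqref{eq:I} and \eqref{eq:II}.
\end{proposition}

\begin{proof}
Let $\delta'=\delta/(n+N+1)$. For a fixed $j$, the counts $D_j(h^*,g)$ and $D_j(g,h^*)$ are sums of indicators over $N$ independent tasks. For a fixed $S$, the counts $A_S(h^*,g)$ and $A_S(g,h^*)$ are sums of indicators over independent examples. In either case, as $g$ varies, Sauer's lemma bounds the number of patterns on a doubled sample by $2(2\bar n+1)^d$.

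Apply Lemma \ref{lem:vc} of Appendix \ref{app:vc} with failure probability $\delta'$ for each $j$ and $\delta'/\binom{N+1}{|S|}$ for each $S$. With probability at least $1-\delta$, the square root of each of these counts is within $3\sqrt\Delta$, respectively $3\sqrt{\Delta_S}$, of the square root of its expectation. We work on this event.

Fix $g$ and one comparison. Let $\mu_+$ and $\mu_-$ be the expected counts in favor of $h^*$ and of $g$, and let $\Delta'$ be the corresponding $\Delta$ or $\Delta_S$. We have $\mu_-\le\mu_+$, because $\eps_s\ge0$ and $G_j\ge0$. Hence $h^*$ is accepted. If $g$ is accepted, taking $h=h^*$ gives $\sqrt{\mu_+}-\sqrt{\mu_-}\le12\sqrt{\Delta'}$. Therefore $(\mu_+-\mu_-)^2\le288\Delta'(\mu_++\mu_-)$, which implies \eqref{eq:I} and \eqref{eq:II}.
\end{proof}

The rate in our two main results is
\[
\Psi=1\wedge\Big(\frac d{n_0}\Big)^\kappa\wedge\min_{t\in[N]}\psi(t)^{1/\rho_t}.
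\]

\begin{theorem}\label{thm:upper}
Under Assumptions \ref{ass:A} and \ref{ass:B}, with probability at least $1-\delta$,
\[
\cE_0(\wh h)\le C\log^C(2\bar n/\delta)\,\Psi.
\]
With $\delta=1/(2\bar n)$, the learner satisfies $\E\,\cE_0(\wh h)\le C\log^C(4\bar n)\,\Psi$.
\end{theorem}

\begin{proof}
On the event of Proposition \ref{prop:accept}, Propositions \ref{prop:pool} and \ref{prop:vote} apply to $g=\wh h$. The first gives the term $(d/n_0)^\kappa$. For each $t$, one of the sources $\pi(1),\dots,\pi(t)$ has $\eps_s\le\eps_{(t)}\le1$. By Assumption \ref{ass:B} and $\rho_t\ge1$,
\[
\cE_0(\wh h)\le C_0\,\eps_{(t)}^{1/\rho_t}\lessapprox\psi(t)^{1/\rho_t}.
\]
The bound in expectation follows because $\Psi\ge1/\bar n$, by \eqref{eq:sandwich}.
\end{proof}

\section{A matching lower bound}
\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $\cH$ have {\sc vc} dimension $d$ and at least three elements. Fix $n,N\ge1$, $n_0\ge0$, $\beta\in[0,1]$ and $1\le\rho_1\le\cdots\le\rho_N\le\infty$. For every learner $\widetilde h$, which may depend on all these quantities and need not take values in $\cH$, there are distributions satisfying Assumptions \ref{ass:A} and \ref{ass:B} for which
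\[
\E\,\cE_0(\widetilde h)\ge c\log^{-C}(4\bar n)\,\Psi.
\]
\end{theorem}

\begin{proof}
Take $\ell=\log(4\bar n)$ and $k=(d-1)\vee1$. There are points $z_0,\dots,z_k$ and a label $y_0$ such that, for every $\sigma\in\{-1,1\}^k$, some $h_\sigma\in\cH$ has $h_\sigma(z_0)=y_0$ and $h_\sigma(z_i)=\sigma_i$ for $i\in[k]$. For $d\ge2$ this follows from shattering. For $d=1$, note that among three distinct classifiers some two agree at a point.

A \emph{type} is a pair $(p,b)\in(0,1]^2$ with $p\le(pb)^\beta$. We call $pb$ its \emph{excess}. Given $\sigma$, an example of this type equals $(z_0,y_0)$ with probability $1-p$. Otherwise it is \emph{active}: $X=z_i$ for a uniform $i\in[k]$, and $Y=\sigma_i$ with probability $(1+b)/2$. The \emph{standard type} of excess $\eps\le1$ is $(\eps^\beta,\eps^{1-\beta})$.

We first choose the types so that the data carry at most $C\ell^3d$ nats of information about a uniform $\sigma$. We then weaken all types by a logarithmic factor.

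\medskip\noindent
\emph{Step 1: the types.}
If $\beta=1$ or $N<256d$, call all sources \emph{exposed} and go to Step 3. Otherwise, the first $d$ sources are exposed and the other $N'=N-d$ are \emph{hidden}. Let $\mathcal T$ be the set of numbers $d,2d,4d,\dots$ not exceeding $N/256$.

For the hidden sources we define one \emph{relevant} type of weight $t$ for each $t\in\mathcal T$, and several \emph{decoy} types of weight at most $N$. Let $\nu_p(v)=\binom nvp^v(1-p)^{n-v}$. Let $B(v)$ be the maximum of $W\nu_p(v)$ over the decoy types, where $W$ denotes the weight. The \emph{cost} of a type $(p,b)$ of weight $W$ is
\[
\sum_{v=1}^n\frac{W^2\nu_p(v)^2}{B(v)}\big((1+b^2)^v-1\big),
\]
with $0/0=0$. We shall ensure that every type has cost at most $Cd$ and excess at least $c\eta(N)$.

For $M=N$, and for $M=M_t$ with $t\in\mathcal T$, include as a decoy the standard type of excess $\eta(M)$, with weight $M$. Here $M\ge d$ and $npb^2=d/M$. Since $B(v)\ge M\nu_p(v)$, its cost is at most $M((1+pb^2)^n-1)\lesssim d$.

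Let $t\in\mathcal T$ be nonexceptional, and put $M=M_t$, $q=\eta(M)^\beta$ and $\eps=\psi(t)$. Then
\[
n\eps^2/q=Md/t^2\le1,
\]
so $\eta(M)\le\eps\le1$. The relevant type has $p=q\vee\eps$ and $b=\eps/p$. We use $B(v)\ge M\nu_q(v)$. If $\eps\le q$, the cost is at most $(t^2/M)((1+\eps^2/q)^n-1)$. If $\eps>q$, then $\nu_\eps(v)^2/\nu_q(v)\le\binom nv(\eps^2/q)^v$, and the cost is at most $(t^2/M)((1+2\eps^2/q)^n-1)$. Both bounds are at most $Cd$.

\medskip\noindent
\emph{Step 2: the exceptional range.}
Suppose that $\mathcal T$ contains an exceptional value, so that $1<R\le N$. By Lemma \ref{lem:f}, there is a positive integer $J\lesssim\ell$ with $R^{f(J)}\le2$. Consider the first $J$ affine pieces of $f$, together with the zero function. Each has the form $z\mapsto u-\lambda z$, with $0\le u\le1$ and $0\le\lambda\le1/(1+2a)$, and each lies below $f$. For each of them, add a decoy with
\[
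p=\frac{R^{-\lambda}}{2n},\qquad b=p^a,\qquad W=\frac{T^2}d\,R^u\le N.
\]
This is a standard type, and its excess is $p^{1+a}\ge(2n)^{-1-a}R^{-\kappa}\gtrsim\eta(N)$.

Put $w_v=\binom nv(2n)^{-v}$, so that $2^vw_v\le1/v!$. For $x\le1$, we have $w_vx^v/2\le\nu_{x/(2n)}(v)\le w_vx^v$. Using the piece that contains $v$ if $v\le J$, and the zero function otherwise, we get
\[
B(v)\ge\frac{w_vT^2}{4d}\,R^{f(v)}\qquad(v\in[n]).
\]
Since $(1+b^2)^v-1\le2^vb^2$ and $T^2=d^2n^{2a}$, the cost of each new decoy is at most
\[
4d\sum_{v=1}^n\frac{R^{2(u-\lambda(v+a))-f(v)}}{v!}\le4d\sum_{v=1}^n\frac{R^{2f(v+a)-f(v)}}{v!}\lesssim d.
\]
The last step is exactly the recursion \eqref{eq:f}.

For exceptional $t\in\mathcal T$, the relevant type is $(\psi(t)/2,1)$. Its excess is at least $\eta(N)/2$ by \eqref{eq:sandwich}. By Definition \ref{def:psi}, its cost is at most
\[
4d\sum_{v=1}^n\frac1{v!}\cdot\frac{t^2(n\psi(t))^{2v}}{T^2R^{f(v)}}\lesssim d.
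\]
In total there are $K\lesssim\ell$ types.

\medskip\noindent
\emph{Step 3: assigning types and exponents.}
The $r$-th exposed source gets the standard type of excess $1\wedge\eta(r)$ and the exponent $\rho_r$. Note that $\eta(r)\gtrsim\psi(r)$ for every exposed source. This is an equality if $r\le d$ or $\beta=1$, and it follows from \eqref{eq:sandwich} if $d<r\le N<256d$.

The hidden sources, if there are any, draw their types independently of each other and of $\sigma$. The relevant type $t$ has probability $32t/N'$. These probabilities sum to at most $1/2$. The remaining probability is divided among the decoys in proportion to their weights. The total decoy weight lies in $[N,KN]$, so the expected count of a decoy of weight $W$ lies in $[W/(4K),W]$.

Let $\Omega$ be the event that each relevant type $t$ occurs at least $t$ times. By Chebyshev's inequality,
\[
\PROB(\Omega^c)\le\sum_{t\in\mathcal T}\frac{32t}{(31t)^2}<\frac1{10}.
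\]
On $\Omega$, give the exponents $\rho_r$ with $t<r\le2t$ to sources of relevant type $t$. Assign the remaining exponents arbitrarily. The sources that receive them have excess at least $c\eta(N)\gtrsim\psi(\max\mathcal T)$, by \eqref{eq:sandwich}.

Thus, for a constant $c_1\le1$, the source with exponent $\rho_r$ has excess $\eps\ge c_1(1\wedge\psi(t))$ for some $t\le r$. Consequently,
\begin{equation}\label{eq:transfer}
\eps^{1/\rho_r}\ge c_1(1\wedge\psi(t))^{1/\rho_t}\ge c_1\Psi.
\end{equation}
The target gets the standard type of excess $c_1\Psi$.

\medskip\noindent
\emph{Step 4: the information.}
The mutual information between $\sigma$ and the data is at most the average Kullback--Leibler divergence from any fixed reference law. As the reference we take the same experiment with fair labels on all active examples.

One example of type $(p,b)$ contributes at most $pb^2$. So the target contributes at most $n_0\Psi^{2-\beta}\le d$, and the exposed sources contribute at most $\sum_{r\le N}d/r\lesssim d\ell$.

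Consider a hidden source, and let $q_i$ be the probability of its $i$-th possible type $(p_i,b_i)$. Put $\bar\nu(v)=\sum_iq_i\nu_{p_i}(v)$. Suppose that the source has $v$ active examples, and let $\xi_1,\dots,\xi_v$ be the values of $Yh_\sigma(X)$ on them. The likelihood ratio of its sample is
\[
\sum_{i=1}^K\frac{q_i\nu_{p_i}(v)}{\bar\nu(v)}\prod_{l=1}^v(1+b_i\xi_l).
\]
Under the reference law, given $v$, the product has mean one and variance $(1+b_i^2)^v-1$. We bound the divergence by the $\chi^2$ divergence and use the Cauchy--Schwarz inequality. The hidden sources together contribute at most
\begin{equation}\label{eq:chi}
N'K\sum_{i=1}^K\sum_{v=1}^n\frac{q_i^2\nu_{p_i}(v)^2}{\bar\nu(v)}\big((1+b_i^2)^v-1\big).
\end{equation}
Here $N'q_i$ is at most $32$ times the weight of type $i$, and $N'\bar\nu(v)\ge B(v)/(4K)$. Hence \eqref{eq:chi} is at most $CK^2$ times the sum of the costs, and so at most $C\ell^3d$.

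\medskip\noindent
\emph{Step 5: weakening the types.}
Replace every type $(p,b)$, including that of the target, by $(\theta p,\tau b)$, where
\[
\tau=c\ell^{-3/2},\ \ \theta=\tfrac12\tau^{\beta/(1-\beta)}\quad\text{if }\beta<1,\qquad\tau=1,\ \ \theta=c/\ell\quad\text{if }\beta=1.
\]
These are again types, because $\theta^{1-\beta}\le\tau^\beta$. Scaling the $b$'s multiplies the bounds of Step 4 by at most $\tau^2$. Scaling the $p$'s amounts to replacing each example by $(z_0,y_0)$ with probability $1-\theta$, which cannot increase the information. When $\beta=1$ there are no hidden sources, and this scaling multiplies the bounds by $\theta$. For small $c$, the information is therefore at most $k/50$.

We check the assumptions on $\Omega$, with $h^*=h_\sigma$. If $h(z_0)\ne y_0$, then all excess risks are at least $1/2$, and both assumptions hold because $C_0\ge2$. Otherwise, let $\varphi$ be the fraction of $i\in[k]$ with $h(z_i)\ne\sigma_i$. A task of type $(p,b)$ has disagreement probability $p\varphi$ and excess risk $pb\varphi$. Assumption \ref{ass:A} follows from $\varphi\le\varphi^\beta$. Assumption \ref{ass:B} follows from \eqref{eq:transfer} and $\theta\tau\varphi\le(\theta\tau\varphi)^{1/\rho_r}$.

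Finally, let $\widetilde\varphi$ be the fraction of $i\in[k]$ with $\widetilde h(z_i)\ne\sigma_i$. The $\sigma_i$ are independent, so their mutual informations with the data sum to at most $k/50$. Pinsker's and Jensen's inequalities give $\E\widetilde\varphi\ge1/2-1/10$. Hence $\E[\widetilde\varphi\mathbf 1_\Omega]\ge3/10$. Since $\cE_0(\widetilde h)\ge\theta\tau c_1\Psi\widetilde\varphi$, some $\sigma$ and some assignment of types in $\Omega$ give the claimed bound.
\end{proof}

\section{Examples and a comparison with earlier bounds}
\label{sec:examples}

In the examples, $n_0=0$, $\rho_1=\cdots=\rho_t=1$, and the other exponents are infinite. We omit logarithmic factors. The function $\psi$ is nonincreasing: each of its two formulas is, and they agree at the ends of the exceptional range. (At $t=\sqrt{dN}$, convexity of $f$ makes $j=1$ a minimizer.) Thus $\Psi=1\wedge\psi(t)$.

\begin{example}(When adaptation is free.)
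If $\beta=1$ or $t\le d$, the adaptive and oracle rates coincide, regardless of $N$. If $N\ge d$ and $t=\lceil\sqrt{dN}\rceil$, their ratio is
\[
(N/d)^{(1-\beta)/(4-2\beta)}
\]
for every $n$. Hence, for $\beta<1$, polynomially many sources already force a polynomial loss. Neither the bound on $n$ in \citet{HK22} nor the very large number of sources in \citet{HX26} is needed for this conclusion.
\end{example}

\begin{example}(Between one source and all sources.)
Let $d=1$, $\beta=1/2$, $N=n^2$ and $t=\sqrt n$. The pooling bound $(N/t)\eta(N)$ is $n^{-1/2}$. A single relevant source, if it could be identified, would give $n^{-2/3}$. The oracle rate is $n^{-1}$. The optimal adaptive rate is $n^{-5/6}$.
\end{example}

\begin{example}(Many small tasks.)
Fix $n$, $d$ and $0<\beta<1$. Let $N\to\infty$ and $t=N^y$, where $0<y<1/2$. The optimal adaptive rate is $N^{-\zeta}$, with
\[
\zeta=\max_{j\in[n]}\frac{(y-f(j)/2)_+}j.
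\]
For $\beta=1/2$, this is $\zeta=\max_{j\in[n]}(y-2^{1-j}/3)_+/j$. A polynomial rate is possible exactly when $y>f(n)/2$. Since $f(n)>0$, for every $n$ there are problems in which the oracle rate is polynomial in $N$ while no adaptive learner improves on a power of $1/\log N$.
\end{example}

\section{Concluding remarks}

Theorems \ref{thm:upper} and \ref{thm:lower} determine the optimal adaptive rate for sources of equal size. They also show which information matters. Knowing $\beta$ and the list of transfer exponents is worth at most a logarithmic factor, whereas knowing which source has which exponent can be worth a polynomial one.

Some questions remain. We have not optimized the logarithmic factors. They include powers of $\log N$, so our bounds do not resolve powers of $n$ when $N$ is exponential in $n$. We have also assumed $\rho_t\ge1$, which excludes sources that are more informative than the target itself. Finally, the learner compares all pairs of classifiers, and we do not know whether its rate can be attained with polynomially many calls to an empirical risk minimizer.

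\appendix

\section{A ratio-type {\sc vc} inequality}
\label{app:vc}

The following is a growth-function form of the inequality in \citet[Lemma 2]{DLLZ}, which goes back to \citet{VC74}. We include the classical symmetrization proof.

\begin{lemma}\label{lem:vc}
Let $Z_1,\dots,Z_r$ be independent, with arbitrary distributions. Let $\Phi$ be a class of $\{0,1\}$-valued functions with at most $\Pi$ restrictions to any $2r$ points. With probability at least $1-\delta$, for all $\phi\in\Phi$,
\[
\left|\Big(\sum_{i=1}^r\phi(Z_i)\Big)^{1/2}-\Big(\sum_{i=1}^r\E\phi(Z_i)\Big)^{1/2}\right|\le3\sqrt{\log(4\Pi/\delta)}.
\]
\end{lemma}

\begin{proof}
Let $U_\phi$ be the count, $\mu_\phi$ its mean, and $U'_\phi$ the count on an independent copy of the sample. The variance of $U'_\phi$ is at most $\mu_\phi$, so $\E(\sqrt{U'_\phi}-\sqrt{\mu_\phi})^2\le1$. Hence $|\sqrt{U'_\phi}-\sqrt{\mu_\phi}|\le\sqrt2$ with probability at least $1/2$. It follows that
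\[
\PROB\Big\{\exists\phi:\big|\sqrt{U_\phi}-\sqrt{\mu_\phi}\big|>x+\sqrt2\Big\}\le2\,\PROB\Big\{\exists\phi:|U_\phi-U'_\phi|>x\sqrt{U_\phi+U'_\phi}\Big\}.
\]
Swapping each $Z_i$ with its copy, independently with probability $1/2$, preserves the joint law. Hoeffding's inequality and a union bound then bound the right-hand side by $4\Pi e^{-x^2/2}$. Take $x=\sqrt{2\log(4\Pi/\delta)}$.
\end{proof}

\section{Proof of Lemma \ref{lem:f}}
\label{app:f}

Let $-\lambda_j$ be the slope of the $j$-th piece of $f$. The case $j=1$ of \eqref{eq:f} gives $\lambda_1=1/(1+2a)$. Taking differences, the remaining conditions are equivalent to
\[
\lambda_{j+1}=\frac12\int_j^{j+1}(-f'(z))\,dz\qquad(j\ge1).
\]
If $a\le1$, this reads $2\lambda_{j+1}=a\lambda_j+(1-a)\lambda_{j+1}$, that is, $\lambda_{j+1}=(1-\beta)\lambda_j$. In this case $f(j)/2=f(j)-f(j+a)=a\lambda_j$, which gives the stated formula.

If $a>1$, the integral involves only the first $j$ pieces, so it determines $\lambda_{j+1}>0$. We have $\lambda_2=\lambda_1/2$. If $\lambda_1\ge\cdots\ge\lambda_j$ with $j\ge2$, comparing the integrals over $[j,j+1]$ and $[j-1,j]$ gives $\lambda_{j+1}\le\lambda_j$.

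In both cases $f$ is well defined, convex and strictly decreasing. The inequality $f(j)/2=f(j+a)<f(j)$ shows that $f$ is positive, and monotonicity gives $f(j+\lceil a\rceil)\le f(j)/2$.

For the last claim, put $H=F-Lf$. This function is convex on each piece of $f$. Its maximum over $[0,J+a]$ is therefore attained at $0$ or at a point $j+a$ with $j\in[J]$. We have $H(0)\le0$ and $H(j+a)\le H(j)/2$, so the maximum cannot be positive. \qed

\end{document}
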